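\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Em}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Local Algorithms and Strict Majorities on Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A partition of a graph into two classes is $k$-assortative if every vertex has at least $k$ neighbours in its own class. Behrens, Arpino, Kivva and Zdeborov\'a conjectured that on a random $d$-regular graph such partitions are hard to find as soon as $k>\lceil d/2\rceil$.

We prove this conjecture for local algorithms, for every $d\geq3$, together with its analogue for neighbours in the opposite class. The main case is $d$ even and $k=d/2+1$, where the known overlap gap argument does not apply. We show that no factor of i.i.d.\ partition of the $d$-regular tree into two non-empty classes gives every vertex a strict majority, even approximately.
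\end{abstract}

\maketitle

\section{Introduction}

A partition of the vertices of a graph into two non-empty classes is \emph{friendly} if every vertex has at least half of its neighbours in its own class, and \emph{unfriendly} if every vertex has at least half of them in the other class. These partitions are the local energy minima of the ferromagnetic and the antiferromagnetic Ising model. A maximum cut is always unfriendly. Linial and Louis \cite{LL} showed that random regular graphs of even degree have friendly partitions.

One may ask for more than half. Minzer, Sah and Sawhney \cite{MSS} proved that $G(n,1/2)$ has a bisection in which every vertex has a majority of order $\sqrt n$, and they found the best constant. Dandi, Gamarnik and Zdeborov\'a \cite{DGZ} obtained related results for spin glasses and for sparse random graphs of large degree. In the Sherrington--Kirkpatrick model, Huang and Sellke \cite{HS} showed that low degree polynomials cannot find states with majorities of this order.

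Random regular graphs of a fixed degree $d$ were studied by Behrens, Arpino, Kivva and Zdeborov\'a \cite{BAKZ}. They call a partition \emph{$k$-assortative} if every vertex has at least $k$ neighbours in its own class. Their cavity computations predict that such partitions exist with $k=\lceil d/2\rceil+1$ for all even $d\geq8$ and all odd $d\geq31$. They conjectured that finding one is easy for $k\leq\lceil d/2\rceil$ and hard for $k>\lceil d/2\rceil$, and they posed the problem of proving this for particular classes of algorithms.

For $k\geq(d+3)/2$ they observed that two solutions differ on a subgraph of minimum degree at least $3$. Such a subgraph has linear size, so there is an overlap gap, which is the standard obstruction to local algorithms \cite{GS}. As they point out, this argument misses the case $k=d/2+1$, where two solutions may differ along a single cycle. Minimum degree $2$ is in general no obstruction. Two perfect matchings also differ on such a subgraph, and yet regular trees have factor of i.i.d.\ perfect matchings \cite{LN}.

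We prove that the threshold for local algorithms is $\lceil d/2\rceil$ in every degree. Thus a local algorithm can give almost every vertex a weak majority, but in even degree it cannot get rid of the ties.

\section{Main Results}

We state the results here and prove them in Sections~\ref{upper} and~\ref{lower}. The entropy estimates on which the proof rests are collected in Section~\ref{ineq}.

Fix $d\geq3$ and $J\in\{1,-1\}$. We describe a partition of a $d$-regular graph by a vector $x$ of signs, and we define the \emph{margin} of a vertex $v$ to be
$$M_v=M_v(x)=Jx_v\sum_{u\sim v}x_u .$$
For $J=1$ the partition is $k$-assortative when all margins are at least $2k-d$. The choice $J=-1$ counts neighbours in the other class instead. Hence $k=\lceil d/2\rceil$ asks for $M_v\geq0$, and $k=\lceil d/2\rceil+1$ asks for $M_v\geq2$.

Let $T$ be the $d$-regular tree, with vertex set $V$ and a fixed edge $oo'$. Give its vertices independent labels, uniform on $[0,1]$. A \emph{factor of i.i.d.}\ is a measurable function of the labels that commutes with the automorphisms of $T$. For a factor of i.i.d.\ $X\in\{\pm1\}^V$ we write
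$$\alpha(X)=\min\{\PP(X_o=1),\PP(X_o=-1)\}.$$

\begin{thm}\label{main}
For every $d\geq3$ there is $\delta>0$ such that the following statements hold for $J=\pm1$.
\begin{enumerate}
\item Every factor of i.i.d.\ $X\in\{\pm1\}^V$ satisfies
$$\PP(M_o(X)<2)\geq\delta\alpha(X).$$
If $J=-1$, then this probability is at least $\delta$.
\item For every $\epsilon>0$ there is a factor of i.i.d.\ $X$ of finite radius with $\alpha(X)=1/2$ and $\PP(M_o(X)<0)\leq\epsilon$.
\end{enumerate}
\end{thm}

A \emph{local algorithm of radius $r$} labels the vertices of a finite graph in the same way, and computes each $x_v$ by one rule from the isomorphism type of the labelled ball of radius $r$ rooted at $v$. Since $\delta$ does not depend on the radius, we may let the rule and the radius vary with the size of the graph.

\begin{cor}\label{finite}
Run a local algorithm of radius $r\leq\frac1{10}\log_dn$ on a uniformly random $d$-regular graph with $n$ vertices, and let $V_+,V_-$ be the classes it produces. With high probability the number of vertices of margin less than $2$ is at least
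$$\delta\min\{|V_+|,|V_-|\}-o(n).$$
If $J=-1$, then it is at least $\delta n-o(n)$.
\end{cor}

\begin{proof}
The rule defines a factor of i.i.d.\ $X$ on $T$. The expected number of vertices whose ball of radius $r+1$ is not a tree is $O(d^{2r+2})=o(n)$. Given the graph, the pairs $(x_v,M_v)$ at vertices more than $2r+2$ apart are independent. So $|V_+|$ and the number of vertices of margin less than $2$ have conditional variance $O(nd^{2r+2})=o(n^2)$. By Chebyshev's inequality they are, with high probability, within $o(n)$ of $n\PP(X_o=1)$ and $n\PP(M_o(X)<2)$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{rem}
The new part of Theorem~\ref{main} is (1) for even $d$. For odd $d$ it follows from the observation in \cite{BAKZ} and the method of Gamarnik and Sudan \cite{GS}, while (2) is ordinary local search. We include both for completeness. Our result concerns local algorithms only, and we make no claim about other polynomial time algorithms.
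\end{rem}

Throughout, logarithms are natural and $H$ denotes Shannon entropy. The \emph{star} $S_v$ consists of $v$ and its neighbours. The letter $C$ stands for positive constants that depend only on $d$ and may change from line to line. We use the mass transport principle on $T$ without further comment. Finally we set $\varphi(x)=x\log(2+1/x)$ and $\varphi(0)=0$. This function is increasing, and $\varphi(cx)\leq c\varphi(x)$ for $c\geq1$.

\section{Upper Bound}\label{upper}

In this section we prove part (1) of Theorem~\ref{main}. We reveal the labels gradually and follow the conditional law of $X$. At the end this law is deterministic, and at the start it is not. We stop at a moment when it is far from trivial on only a small set of vertices. We then show, by separate arguments near this set and away from it, that the law violates an entropy inequality.

By Proposition~\ref{sparse} we can fix $0<\alpha_0\leq1/(2d+2)$ so that every factor of i.i.d.\ set of density at most $\alpha_0$ induces a subgraph of average degree at most $5/2$. Write $\xi(X)=\PP(M_o(X)<2)$.

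\begin{lem}\label{small}
Suppose that $\alpha=\alpha(X)\leq\alpha_0$. Then $\xi(X)\geq\alpha/6$ if $J=1$, and $\xi(X)\geq1/2$ if $J=-1$.
\end{lem}

\begin{proof}
If $J=1$, a vertex of the smaller class with margin at least $2$ has at least three neighbours in that class. Hence $3(\alpha-\xi)\leq5\alpha/2$. If $J=-1$, a vertex of the larger class with margin at least $2$ has a neighbour in the smaller class. Hence $1-\alpha\leq\xi+d\alpha$.
\end{proof}

It remains to bound $\xi(X)$ away from zero when $\alpha(X)\geq\alpha_0$. Give each vertex an independent time, uniform on $[0,1]$. Let $\mathcal F_s$ be generated by all the times and by the labels of the vertices whose time is at most $s$. Let $\mu^s$ be the conditional law of $X$ given $\mathcal F_s$. Then $\mu^s$ is a factor of i.i.d., $\mu^0$ is the law of $X$, and $\mu^1$ is a point mass.

The map $s\mapsto\EE(f\mid\mathcal F_s)$ is continuous in $L^1$ for every bounded function $f$ of the labels. This is clear when $f$ depends on finitely many labels, and it follows in general by approximation. So $\mu^s$ is continuous in probability. By resampling the hidden labels we obtain any number of conditionally independent samples from $\mu^s$, and together they form a factor of i.i.d. Correlated copies of this kind were used in \cite{GS,RV}.

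\begin{lem}\label{odd}
If $d$ is odd and $\alpha(X)\geq\alpha_0$, then $\xi(X)\geq\alpha_0/12$.
\end{lem}

\begin{proof}
Let $D$ be the set on which two samples from $\mu^s$ differ. Its density moves continuously from $2\alpha(1-\alpha)\geq\alpha_0$ to $0$, so it equals $\alpha_0$ for some $s$. Margins are odd, so a vertex of $D$ with margin at least $2$ in both samples has at least three neighbours in $D$. Therefore $3(\alpha_0-2\xi)\leq5\alpha_0/2$.
\end{proof}

From now on $d$ is even. We first attach some numbers to a probability measure $\mu$ on $\{\pm1\}^V$. If $J=-1$, we begin by reversing the signs on one class of the bipartition of $T$, which reduces everything to $J=1$. All the numbers are unchanged by a global reversal of signs, so the choice of class does not matter. We write $\Em$ for expectation under $\mu$, and $H(v)$, $H(uv)$ and $H(S_v)$ for the entropies of its marginals. We call $\mu$ \emph{strict} if $\mu$-almost surely all margins are at least $2$.

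A \emph{message} from $u$ to a neighbour $v$ is a non-negative function $m(x_u,x_v)$. The two \emph{fixed} messages are $\one\{x_u=a\}$ for $a=\pm1$. A \emph{wire} is a message $y(x_v)\one\{x_u=x_v\}$, where $y$ is a non-negative unit vector, so that $y(1)^2+y(-1)^2=1$. Let $\mathcal K$ be the set of messages that are bounded above by a convex combination of fixed messages and wires. Define
\begin{align*}
h(u,v)&=\min_{m\in\mathcal K}\Em\log\frac1{m(x_u,x_v)},\\
\kappa(uv)&=h(u,v)+h(v,u)-H(uv),\\
\ell(v)&=\sum_{u\sim v}h(u,v)-H(S_v).
\end{align*}
Here $h$ is an entropy relative to a convex corner in the sense of \cite{CKLMS}. By Proposition~\ref{basic} these numbers are continuous in $\mu$, and $\kappa\geq0$. For strict $\mu$, Proposition~\ref{star} shows that $\ell(v)\geq0$, with equality only for two degenerate kinds of law on $S_v$.

Suppose, for a contradiction, that $X_1,X_2,\ldots$ are factors of i.i.d.\ with $\alpha(X_n)\geq\alpha_0$ and $\xi(X_n)\to0$. We may assume that their laws converge. The limit is strict, its marginal on $S_o$ is symmetric in the neighbours of $o$, and $x_o$ is not constant. By Proposition~\ref{star} it has $\ell(o)>0$. Fix $\ell_0>0$ smaller than this value and smaller than the constant $\ell_*$ of Proposition~\ref{calm}. Fix a continuous function $f:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,\ell_0/2]$ and $1$ on $[\ell_0,\infty)$.

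\begin{lem}\label{limit}
For every $\eta\in(0,1)$ there is an invariant random strict measure $\mu$, which is a limit in distribution of factors of i.i.d., such that $\EE f(\ell(o))=\eta$ and
\begin{equation}\label{typical}
\EE\ell(o)\leq\frac d2\,\EE\kappa(oo').
\end{equation}
\end{lem}

\begin{proof}
Consider the measures $\mu^s$ obtained from $X_n$. For large $n$ the number $\EE f(\ell(o))$ equals $1$ at $s=0$ and $0$ at $s=1$. Choose $s$ at which it equals $\eta$.

Take $K$ conditionally independent samples from $\mu^s$ and restrict them to a fixed finite set. Given the number of times each pattern occurs, the order of the patterns is independent of $\mathcal F_s$. So their joint entropy is $K$ times the conditional entropy of one sample given $\mathcal F_s$, plus $O(\log K)$. Applying Proposition~\ref{staredge} and letting $K\to\infty$, we obtain
$$\EE H(S_o)\geq\frac d2\,\EE H(oo').$$
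This is \eqref{typical} for $\mu^s$, since $\EE h(o,o')=\EE h(o',o)$. Now let $n\to\infty$ along a subsequence on which these random measures converge in distribution. The limit is strict because $\xi(X_n)\to0$, and the other properties are preserved by continuity.
\end{proof}

Take $\mu$ as in Lemma~\ref{limit}. Given $\mu$, declare each vertex $v$ to be a \emph{seed} independently with probability $f(\ell(v))$. The seeds have density $\eta$. Every seed has $\ell>\ell_0/2$, and every other vertex has $\ell<\ell_0$. Let $r(v)$ be the distance from $v$ to the nearest seed, so that
\begin{equation}\label{dist}
\PP(r(o)=j)\leq d^j\eta\qquad(j\geq0).
\end{equation}
For a small $\epsilon>0$ define weights by $\omega_v=0$ if $r(v)\leq10$, and otherwise by
$$\omega_v=\min\{1,\ \epsilon\log(r(v)/10)\}.$$
For an edge put $\omega_{uv}=\max\{\omega_u,\omega_v\}$. We estimate $(1-\omega_o)\ell(o)$ and $\omega_o\ell(o)$ in turn. The first estimate uses that a small set spans hardly more edges than vertices.

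\begin{lem}\label{near}
There is $c>0$, depending only on $d$ and $\ell_0$, such that for every $\epsilon$ and all sufficiently small $\eta$,
$$\EE\big((1-\omega_o)\ell(o)\big)\geq\frac d2\,\EE\big((1-\omega_{oo'})\kappa(oo')\big)+c\eta .$$
\end{lem}

\begin{proof}
Put $w(e)=(1-\omega_e)\kappa(e)$, and let $w(v)$ be the maximum of $w(e)$ over the edges at $v$. By Proposition~\ref{star} we have $(1-\omega_v)\ell(v)\geq w(v)$.

For $y>0$ consider the graph formed by the edges with $w(e)>y$. Let $A_y$ be the set of endpoints of its isolated edges, and let $B_y$ be the set of endpoints of its other edges. The set $B_y$ lies within distance $10e^{1/\epsilon}$ of the seeds, so for fixed $\epsilon$ its density is $O(\eta)$. Proposition~\ref{sparse} gives
$$\frac d2\,\PP(w(oo')>y)\leq\frac12\PP(o\in A_y)+\PP(o\in B_y)+o(\eta)$$
as $\eta\to0$, uniformly in $y$. Also $\PP(w(o)>y)=\PP(o\in A_y)+\PP(o\in B_y)$, and $w$ is bounded. Integrating over $y$, we get
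$$\EE\big((1-\omega_o)\ell(o)\big)-\frac d2\,\EE w(oo')\geq\EE\psi(o)-o(\eta),$$
where
$$\psi(v)=(1-\omega_v)\ell(v)-w(v)+\frac12\int_0^\infty\one\{v\in A_y\}\,dy\geq0.$$

It is now enough to show that $\psi$ is bounded away from zero at each seed $v$ or at one of its neighbours. Near $v$ we have $\omega=0$ and $w=\kappa$. If $w(v)\leq\ell_0/4$, then $\psi(v)\geq\ell_0/4$. Otherwise some edge $uv$ has $\kappa(uv)>\ell_0/4$. If another edge at $u$ or $v$ has $\kappa>\ell_0/8$, then Corollary~\ref{gap} applies at that vertex. If there is no such edge, then $v\in A_y$ for $\ell_0/8\leq y\leq\ell_0/4$, and so $\psi(v)\geq\ell_0/16$.
\end{proof}

The rest of the tree is not a small set. There we use the local inequality of Proposition~\ref{calm}.

\begin{lem}\label{far}
For all sufficiently small $\epsilon$ and all $\eta$,
$$\EE\big(\omega_o\ell(o)\big)\geq\frac d2\,\EE\big(\omega_{oo'}\kappa(oo')\big)-C\epsilon\eta .$$
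\end{lem}

\begin{proof}
We use the notation of Proposition~\ref{calm}, which applies at every $v$ with $\omega_v>0$. Let $uv$ be an edge with $\omega_v\geq\omega_u$ and $\omega_v>0$. Then
\begin{align*}
\omega_vb(u,v)+\omega_ub(v,u)&\geq\omega_u\kappa(uv)+(\omega_v-\omega_u)b(u,v)\\
&\geq\omega_{uv}\kappa(uv)-C(\omega_v-\omega_u)\varphi(\Gamma^*_v).
\end{align*}
We have $\omega_v-\omega_u\leq2\epsilon/r(v)$. Considering $x\geq d^{-4r}$ and $x<d^{-4r}$ separately shows that $\varphi(x)\leq Crx+Cd^{-2r}$ for all $r\geq1$. So the error term above is at most $C\epsilon(\Gamma_v^*+d^{-2r(v)})$.

By \eqref{dist} we have $\EE d^{-2r(o)}\leq C\eta$. A ball of radius $2$ has $d^2+1$ vertices, and $\omega$ changes by at most $\epsilon$ over distance $2$. Hence $\EE\Gamma_o^*\leq2d^2\EE\Gamma_o$ and $\EE(\omega_o\Gamma_o^*)\leq2d^2\EE((\omega_o+\epsilon)\Gamma_o)$. Multiplying \eqref{calm1} by $\omega_v$ and taking expectations now gives
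$$\EE\big(\omega_o\ell(o)\big)-\frac d2\,\EE\big(\omega_{oo'}\kappa(oo')\big)\geq\EE\Big(\Big(\frac{\omega_o}8-C\epsilon\Big)\Gamma_o\Big)-C\epsilon\eta .$$
If $8C\epsilon\leq1$, then $\omega_o/8-C\epsilon$ is non-negative whenever $r(o)\geq10e^{8C}$. As $\Gamma_o$ is bounded, the result follows from \eqref{dist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Choose $\epsilon$ so small that Lemma~\ref{far} applies and $C\epsilon<c$, and then choose $\eta$ small enough for Lemma~\ref{near}. The sum of the two inequalities contradicts \eqref{typical}. So for even $d$ the number $\xi(X)$ is bounded away from zero when $\alpha(X)\geq\alpha_0$. Lemmas~\ref{small} and~\ref{odd} cover the other cases.
\end{proof}

\section{Lower Bound}\label{lower}

We now show that local algorithms do reach $k=\lceil d/2\rceil$, apart from an arbitrarily small proportion of the vertices.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
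Split each label into infinitely many independent ones, and start from independent uniform signs. In each round call a vertex \emph{active} if its fresh label exceeds those of all its neighbours, and reverse the sign of every active vertex of negative margin. By symmetry $\alpha=1/2$ at all times.

A vertex is active with probability $1/(d+1)$, independently of the current signs. No two active vertices are adjacent, so each reversal increases the number of edges with $Jx_ux_v=1$ by at least one. Thus in each round $\frac d2\PP(Jx_ox_{o'}=1)$ grows by at least $\PP(M_o<0)/(d+1)$. At the start of one of the first $R$ rounds we therefore have $\PP(M_o<0)\leq d(d+1)/(2R)$.
\end{proof}

\section{Inequalities}\label{ineq}

Our starting point is the star--edge inequality of Backhausz and Szegedy \cite{BS}, which is closely related to the work of Bowen \cite{Bow}.

\begin{prop}\label{staredge}
Every factor of i.i.d.\ process $Y$ on $T$ with values in a finite set satisfies
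$$H(Y_u:u\in S_o)\geq\frac d2\,H(Y_o,Y_{o'}).$$
\end{prop}

The following consequence is known for factors of i.i.d., see \cite{BS,Rah}. We also need it for their limits.

\begin{prop}\label{sparse}
Let $A\subset V$ be a factor of i.i.d. More generally, let $A$ be a measurable equivariant function of independent labels and of a random measure $\mu$ that is a limit in distribution of factors of i.i.d. If the density $\alpha$ of $A$ is sufficiently small, then
$$\frac d2\,\PP(o,o'\in A)\leq\alpha+\frac{C\alpha}{\log(1/\alpha)}.$$
\end{prop}

\begin{proof}
Let $Y$ be the indicator of $A$, and let $I$ be the mutual information of $Y_o$ and $Y_{o'}$. The entropy of the star is at most $H(Y_o)+dH(Y_{o'}\mid Y_o)$. So for a factor of i.i.d.\ Proposition~\ref{staredge} gives $\frac d2I\leq H(Y_o)$, and this inequality passes to limits.

In the general case, approximate $Y_o$ in $L^1$ by a continuous function of $\mu$ and the labels with values in $[0,1]$. By averaging we may take this function to be invariant under the stabiliser of $o$. Select the vertices independently, with probabilities given by its translates. The resulting set is a limit of factors of i.i.d., and therefore so is $A$.

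Put $\beta=\PP(o,o'\in A)$. We may assume that $\beta\geq\alpha/d$. Then
$$I\geq\beta\log\frac{\beta}{\alpha^2}-\beta\geq\beta\log\frac1{ed\alpha},$$
while $H(Y_o)\leq\alpha\log(e/\alpha)$.
\end{proof}

For the rest of the paper $d$ is even, $J=1$, and $\mu$ is a single deterministic measure. For an edge $e=uv$ we write $\mu_e$ for the law of $(x_u,x_v)$, and we set
$$q_e=\mu(x_u\neq x_v),\qquad\Delta_e=|\mu_e(+,+)\mu_e(-,-)-\mu_e(+,-)\mu_e(-,+)|.$$
We shall often use Gibbs' inequality. It says that if $Q\geq0$ has total mass $Z$, then every law on the same finite set has entropy at most $\Em\log(1/Q)+\log Z$, with equality only if the law is $Q/Z$.

\begin{prop}\label{basic}
The number $h(u,v)$ is a continuous function of $\mu_e$, and it satisfies
$$0\leq h(u,v)\leq H(u),\qquad h(u,v)\leq\tfrac12H(uv)+C\varphi(q_e).$$
Moreover, $0\leq\kappa(e)\leq H(u)+H(v)-H(uv)\leq C\varphi(\Delta_e)$.
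\end{prop}

\begin{proof}
The constant $1/2$ belongs to $\mathcal K$. Replacing $m$ by $(1-\epsilon)m+\epsilon/2$ shows that $h$ is a uniform limit of Lipschitz functions. Messages in $\mathcal K$ are at most $1$, and the law of $x_u$ is a mixture of fixed messages, so $0\leq h(u,v)\leq H(u)$. For the second bound take a wire with $y(a)\geq\sqrt{\mu_e(a,a)}$, multiply it by $1-q_e$, and add $q_e/2$.

Any $m,m'\in\mathcal K$ satisfy $\sum m(x_u,x_v)m'(x_v,x_u)\leq1$, as one checks for fixed messages and wires. So $\kappa(e)\geq0$ by Gibbs' inequality.

Finally, let $\pi$ be the product of the marginals of $\mu_e$. The mutual information is the sum of the four terms $\mu_e\log(\mu_e/\pi)-\mu_e+\pi$, and $|\mu_e-\pi|=\Delta_e$ in each of them. A term with $\mu_e\leq\pi$ is at most $\Delta_e$. Any other term is at most $\Delta_e\log(\mu_e/\pi)\leq\Delta_e\log(1/\Delta_e)$, because $\pi\geq\mu_e^2$.
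\end{proof}

We say that $S_v$ is \emph{of fixed type} if $x_v$ is constant and the signs of the neighbours of $v$ are independent. We say that it is \emph{of wire type} if $x_v$ is not constant, two neighbours almost surely agree with $v$, and the other neighbours have constant signs that sum to zero.

\begin{prop}\label{star}
Suppose that $M_v\geq2$ almost surely, and let $w$ be a neighbour of $v$. Then $\ell(v)\geq\kappa(vw)$. If equality holds, then $\kappa(uv)=0$ for every other neighbour $u$. If $\ell(v)=0$, then $S_v$ is of fixed type or of wire type.
\end{prop}

\begin{proof}
We treat the edge $vw$ by the splitting argument of \cite{CKLMS}. Let $m^*$ attain $h(v,w)$. Define a message $n$ from $w$ to $v$ by $n=\mu_{vw}/m^*$ on the support of $\mu_{vw}$, and $n=0$ elsewhere. Then $\Em\log(1/n)=h(w,v)-\kappa(vw)$. The optimality of $m^*$ gives $\Em(m/m^*)\leq1$ for all $m\in\mathcal K$. Taking $m$ to be a fixed message or a wire, we find a non-negative unit vector $y_w$ such that
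$$n(1,a)+n(-1,a)\leq1\quad\text{and}\quad n(a,a)\leq y_w(a)\qquad(a=\pm1).$$
For each neighbour $u\neq w$ let $m_u$ attain $h(u,v)$. By the triangle inequality we may take $m_u$ to be a mixture of the two fixed messages and a single wire $y_u$. Put
$$Q=\one\{M_v\geq2\}\,n(x_w,x_v)\prod_{u\neq w}m_u(x_u,x_v),$$
and let $Z$ be its total mass. Gibbs' inequality gives $\ell(v)-\kappa(vw)\geq-\log Z$.

Expand the mixtures. Then $Z$ is an average, with product weights, over the choices of a fixed message or the wire for each $u\neq w$. Consider a choice with $j$ wires whose fixed signs have sum $k$. If $x_v=a$, then the neighbours other than $w$ contribute the odd number $g_a=j+ak$ to the margin. Let $z_a$ be the mass of $\{x_v=a\}$ for this choice. If $g_a<0$, then $z_a=0$. Otherwise $z_a$ is at most the product of $y_u(a)$ over the wires, with the extra factor $y_w(a)$ if $g_a=1$.

If $g_1$ and $g_{-1}$ are both positive, then either $j\geq2$, or $j=1$ and $g_1=g_{-1}=1$. In both cases $z_a\leq y(a)y'(a)$ for two unit vectors $y,y'$. So always $z_1+z_{-1}\leq1$. Hence $Z\leq1$ and $\ell(v)\geq\kappa(vw)$.

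Now suppose that equality holds. Then $Q$ is the law on $S_v$, and $z_1+z_{-1}=1$ for every choice of positive weight. We consider only such choices.

Assume first that some choice has $z_1,z_{-1}>0$. Then $y=y'$, both entries of this vector lie in $(0,1)$, and every further factor equals $1$. So either $j=1$ and both entries of $y_w$ are positive, or $j=2$ and $(g_a,g_{-a})=(1,3)$ for a sign $a$ with $y_w(a)=1$. In particular $y_w$ determines $(g_1,g_{-1})$. Suppose that we could change the choice at one neighbour. If $j=1$ and we remove the wire, the new mass is at most $\max_ay_w(a)<1$. Otherwise a wire with entries in $(0,1)$ survives, so that again $z_1,z_{-1}>0$, although $(g_1,g_{-1})$ has changed. Both are impossible, so there is only one choice. Hence every neighbour $u\neq w$ is constant or agrees with $v$, and at most two of them agree with $v$.

Assume instead that every choice has $z_a=1$ for some sign $a$. If this sign is not always the same, then a choice with $z_1=1$ and a choice with $z_{-1}=1$ differ at just one neighbour. They have no wire in common, so their other $d-2$ messages are fixed, and these signs must sum to zero. This forces $y_w(1)=y_w(-1)=1$, which is impossible. So $x_v$ is constant. In both cases Proposition~\ref{basic} gives $\kappa(uv)=0$ for $u\neq w$.

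If $\ell(v)=0$, then equality holds for every $w$. If $x_v$ is constant, then $h(v,u)=0$ and $h(u,v)=H(u)$, so $\ell(v)=0$ says that the neighbours are independent. If not, then every neighbour is constant or agrees with $v$. Since $d\geq4$ and $w$ is arbitrary, at most two agree with $v$. The condition $M_v\geq2$ now forces the wire type.
\end{proof}

By continuity and compactness we obtain the following.

\begin{cor}\label{gap}
For every $\tau>0$ there is $c>0$ with the following property. If $M_v\geq2$ almost surely and two edges at $v$ have $\kappa\geq\tau$, then $\ell(v)\geq\kappa(e)+c$ for every edge $e$ at $v$.
\end{cor}

The remainder of this section is devoted to laws for which $\ell$ is small. Compactness is not enough here, because the errors have to be compared with a gain that may be arbitrarily small.

\begin{prop}\label{calm}
There is $\ell_*>0$ with the following property. To every strict $\mu$ one can assign, measurably and equivariantly, numbers $b(u,v)$ and $0\leq\Gamma_v\leq C$ such that $b(u,v)+b(v,u)\geq\kappa(uv)$ for every edge. Moreover, let $\Gamma_v^*$ be the sum of $\Gamma_w$ over all $w$ within distance $2$ of $v$. If $\ell\leq\ell_*$ within distance $3$ of $v$, then
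\begin{equation}\label{calm1}
\ell(v)\geq\sum_{u\sim v}b(u,v)+\frac{\Gamma_v}4-\frac{\Gamma_v^*}{16d^2},
\end{equation}
and every neighbour $u$ satisfies
\begin{equation}\label{calm2}
\kappa(uv)\leq C\varphi(\Gamma_v^*),\qquad b(u,v)\geq-C\varphi(\Gamma_v^*).
\end{equation}
\end{prop}

We prove this by applying Gibbs' inequality to explicit messages, which need not lie in $\mathcal K$. Choose constants $\theta,t,\sigma,\ell_*$ in this order, each sufficiently small in terms of $d$ and the earlier ones. Until the end of the proof $C$ does not depend on these four constants, while $C_t$ may depend on $\theta$ and $t$.

Let $\bar x_v$ be the more likely sign of $v$, and put $p_v=\mu(x_v\neq\bar x_v)$. We say that $v$ is in state $0$ if $x_v=\bar x_v$, and that it is \emph{flipped}, or in state $1$, otherwise. These notions will only be used when $p_v\leq2t$. Call $v$ \emph{light} if $p_v\leq t$ and \emph{heavy} otherwise.

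An edge is \emph{rigid} if both endpoints are heavy. It is \emph{noisy} if one endpoint is light and the other has $p>2t$. All other edges are \emph{quiet}, so both their endpoints have $p\leq2t$. The endpoints of a quiet edge are \emph{friends} if $\bar x_u=\bar x_v$, and \emph{opponents} otherwise.

For a light vertex $v$ let
$$\bar M_v=\#\{\text{friends of }v\}-\#\{\text{opponents of }v\}-\#\{\text{noisy edges at }v\}.$$
If $\bar M_v=2$, let $\beta_v$ be the product of $\mu(x_u\neq\bar x_v)$ over the noisy edges $uv$. Otherwise let $\beta_v=0$. For a heavy vertex let $\beta_v=1$. We call $v$ \emph{hard} if $\beta_v=0$, \emph{soft} if $\beta_v=1$, and \emph{intermediate} otherwise. An intermediate vertex lies on a noisy edge and has $t^d\leq\beta_v\leq1-2t$.

An edge between two friends, neither of them hard, is a \emph{link}. The other quiet edges are \emph{plain}. Finally, noisy edges and links with an intermediate endpoint are called \emph{special}.

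\begin{lem}\label{structure}
Suppose that $\ell\leq\ell_*$ on $S_v$.
\begin{enumerate}
\item If $v$ is light, then $\bar M_v\geq2$. If it also lies on a special edge, then $p_v\leq\sigma$.
\item If $v$ is heavy, then two edges at $v$ have $q_e\leq\sigma$, and each of them is rigid or is a link between soft vertices. The other edges at $v$ are not links. Their other endpoints have $p\leq\sigma$, and their likely signs sum to zero.
\end{enumerate}
\end{lem}

\begin{proof}
If this fails for every $\ell_*$, take a convergent sequence of counterexamples with $\ell_*\to0$, along which the types of the vertices and edges near $v$ do not change. By Proposition~\ref{star}, in the limit the stars of $v$ and its neighbours are of fixed or wire type.

Consider one of these vertices whose star is of fixed type. By independence its margin equals $\bar M$ with positive probability, so $\bar M\geq2$. If it has a friend that is not constant in the limit, then in the same way $\bar M\geq4$, and the vertex is hard.

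Consider one whose star is of wire type. In the limit two of its neighbours have the same value of $p$ as it has, and the others have $p=0$. If it is light, then all its edges are quiet and $\bar M=2$. So it is soft, whether it is light or heavy.

Thus if $S_v$ is of fixed type, then $p_v\to0$ and $\bar M_v\geq2$. If $S_v$ is of wire type, then $v$ and its two agreeing neighbours are soft, the two edges to them are rigid or are links, and no other edge at $v$ is a link. In both cases the conclusions hold far enough along the sequence, which is a contradiction.
\end{proof}

We now define a message $m_{uv}$ from $u$ to $v$ for every directed edge. On a rigid edge let $m_{uv}=\sqrt{\mu_e}$. On a noisy edge the message from the heavy endpoint is its marginal law, and the message from the light endpoint is its conditional law given the heavy one.

On a quiet edge we use states in place of signs. Let $a,r_u,r_v,\rho$ be the probabilities that $(u,v)$ is in the state $(0,0),(1,0),(0,1),(1,1)$, respectively. These numbers depend on the edge, which we indicate by a subscript on $a$ and $\rho$ when necessary. Note that $a\geq1/2$, $p_u=r_u+\rho$ and $q_e=r_u+r_v$. We read $0/0$ as $0$.

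On a plain edge let $m_{uv}(\cdot,0)$ be the law of $u$ given that $v$ is in state $0$, and let $m_{uv}(0,1)=1$. If $u$ and $v$ are friends, $u$ is hard and $v$ is not, put
$$m_{uv}(1,1)=\frac{\theta\rho}{\sqrt\rho+p_v},\qquad m_{vu}(1,1)=\frac{\sqrt\rho+p_v}\theta .$$
On all other plain edges put $m_{uv}(1,1)=\sqrt\rho$.

On a link put
\begin{align*}
m_{uv}(0,0)&=\sqrt a,& m_{uv}(1,1)&=\sqrt{\rho\beta_u/\beta_v},\\
m_{uv}(0,1)&=\lambda_{uv},& m_{uv}(1,0)&=r_u/\lambda_{vu},
\end{align*}
where
$$\lambda_{uv}=\begin{cases}\theta\sqrt{r_v/p_v},&\text{if $u$ is soft,}\\ 1-\beta_u+4dt\beta_u,&\text{if $u$ is intermediate.}\end{cases}$$

Write $L(u,v)=\Em\log(1/m_{uv})$. Except on plain edges, the product of the two messages is $\mu_e$, and so $L(u,v)+L(v,u)=H(uv)$. On a plain edge we have $(1-p_u)(1-p_v)=a(1-\rho)+r_ur_v$, and therefore
\begin{align*}
L(u,v)+L(v,u)-H(uv)&=a\log\Big(1-\rho+\frac{r_ur_v}a\Big)\\
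&\qquad+r_u\log(1-p_v)+r_v\log(1-p_u)\\
&\leq-a\rho-r_ur_v .
\end{align*}
Define a gain $g_e$ and a correction $\tau(u,v)$ by the following table.
$$\begin{array}{l|l|l}
e=uv& g_e&\tau(u,v)\\ \hline
\text{rigid}&q_e&-q_e/2\\
\text{noisy}&0&0\\
\text{plain}&a\rho+r_ur_v&0\\
\text{link}&r_u\one\{\beta_v=1\}+r_v\one\{\beta_u=1\}&-q_e/2+r_u\one\{\beta_v<1\}
\end{array}$$
With $L'(u,v)=L(u,v)+\tau(u,v)+g_e/2$, every edge satisfies
\begin{equation}\label{edgesum}
L'(u,v)+L'(v,u)\leq H(uv).
\end{equation}
We also note that on a plain edge
\begin{equation}\label{plain}
\rho\leq2g_e\quad\text{and}\quad r_up_v\leq r_ur_v+\rho\leq2g_e .
\end{equation}

Let $G_v$ be the sum of $g_e$ over the edges at $v$. For a special edge let $P_e$ be the sum of $p$ over its light endpoints, and let $P_v$ be the sum of $P_e$ over the special edges at $v$. Index the links at $v$ by their other endpoints. For each link $i$ let $N_i$ be a sum of independent Bernoulli variables with means $\beta_k$, where $k$ runs over the other links at $v$. Set
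$$\gamma_v=\sum_i\rho_i\,\PP(N_i\neq1),\qquad\Gamma_v=G_v+\gamma_v .$$
From now on we assume that $\ell\leq\ell_*$ within distance $3$ of $v$. Then Lemma~\ref{structure} holds within distance $2$ of $v$. In particular, special links at these vertices have two light endpoints.

\begin{lem}\label{special}
We have $P_v\leq C_t\Gamma_v^*$.
\end{lem}

\begin{proof}
Let $w$ be a light vertex within distance $2$ of $v$. Since $\mu$ is strict and $\bar M_w\geq2$, the vertex $w$ is flipped only if two of its friends are. So $p_w$ is at most the sum of $\rho$ over the edges to its friends, even with one of these edges left out.

If $w$ is hard, this gives $p_w\leq2G_w$. Suppose that $w$ is linked to an intermediate vertex $u$. Then every other link $i$ at $w$ has $\PP(N_i\neq1)\geq\min\{\beta_u,1-\beta_u\}\geq t^d$, and so $p_w\leq C_t\Gamma_w$. If $w\in S_v$ is itself intermediate, then $p_w\leq2G_w+\sum_ip_i$, summed over its links, and the previous case applies to each $i$. Every light endpoint of a special edge at $v$ is of one of these three kinds.
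\end{proof}

\begin{lem}\label{mass}
Let $Z$ be the total mass of $\one\{M_v\geq2\}\prod_{u\sim v}m_{uv}$. Then
$$Z\leq1+\sum_{u\sim v}\tau(u,v)-\frac{\gamma_v}4+\frac{G_v}4+C_t\sqrt\sigma P_v .$$
\end{lem}

\begin{proof}
We drop the subscript $v$ from $G_v$, $\gamma_v$ and $P_v$. Call a quantity \emph{negligible} if it is at most $C\theta(G+\gamma)+C_t\sqrt\sigma P$. It is enough to show that, up to negligible terms,
\begin{equation}\label{aim}
Z\leq1+\sum_{u\sim v}\tau(u,v)-\frac\gamma2 .
\end{equation}
The sum defining $Z$ has at most $2^{d+1}$ terms. By Lemma~\ref{structure} and the choice of the constants, all their factors are at most $1$.

\smallskip
\emph{Case 1: $v$ is heavy.} Let $e_1,e_2$ be the two edges in Lemma~\ref{structure}(2), and call the remaining neighbours \emph{side} neighbours. The side edges are all noisy or all plain. If $e_1$ and $e_2$ are both links, or both rigid, then $\gamma=0$. If exactly one of them is a link, we redefine $\gamma_v$ to be $0$. This does not affect Lemma~\ref{special}, whose proof uses $\gamma$ only at light vertices.

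Consider a term in which the endpoints of $e_1$ or of $e_2$ disagree. That edge contributes a factor of at most $C_t\sqrt\sigma$. Also some side neighbour is flipped and agrees with $v$. By \eqref{plain} and $p_v>t$, its factor is at most $C_t(G+P)$. So the term is negligible.

In the other terms the two edges contribute $\sqrt{\mu_{e_1}(x_v,x_v)\mu_{e_2}(x_v,x_v)}$. The side factors sum to at most $1$, unless the side edges are plain and $v$ is flipped. In that case a term with a flipped side neighbour contains a flipped hard friend, so it is at most $p_v\cdot\theta\rho/p_v$, which is negligible. What remains is at most
$$\sum_{x=\pm1}\sqrt{\mu_{e_1}(x,x)\mu_{e_2}(x,x)}\leq1-\frac{q_{e_1}+q_{e_2}}2,$$
as required.

\smallskip
If $v$ is light, then $Z$ is an average over independent signs at the far ends of the noisy edges. Fix these signs, and let $2j\geq\bar M_v$ be the margin of $v$ when $v$ and its other neighbours are in state $0$. Then $j=1$ with probability $\beta_v$. Let $F$ be the number of flipped friends minus the number of flipped opponents. The condition $M_v\geq2$ reads $F\leq j-1$ if $v$ is in state $0$, and $F\geq j+1$ if $v$ is in state $1$.

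\smallskip
\emph{Case 2: $v$ is light and hard.} Then $j\geq2$, and all quiet edges at $v$ are plain. The terms with $v$ in state $0$ sum to $1-\Pi$, where $\Pi$ is the probability that $F\geq j$ under the product of the laws $m_{uv}(\cdot,0)$. For any $j$ friends, the product of their $r_u$ is at most $C\Pi$.

A term with $v$ in state $1$ contains $j+1\geq3$ flipped friends, each with a factor of at most $2(\sqrt{\rho_u}+r_u)/\theta$. Expand the product of these $j+1$ factors. Each monomial contains at least $j$ of the $r_u$ or at least two of the $\sqrt{\rho_u}$, and in addition a further factor that is at most $\sqrt t$. So these terms sum to at most $C\theta^{-d}\sqrt t\,(\Pi+G)\leq\Pi+\theta G$. This proves \eqref{aim}.

\smallskip
\emph{Case 3: $v$ is light and not hard.} Every friend of $v$ is linked to $v$ or is hard. We first take the terms with $v$ in state $0$. Those with no flipped link sum to at most $\prod_i\sqrt{a_i}$.

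Suppose that $v$ is soft and a link $u$ is flipped. Then $j=1$, so some opponent $z$ is flipped too, and the term is at most $2\theta^{-1}\sqrt{r_up_u}\,r_z$. We have $r_u\leq G$, and $r_zp_u\leq r_zp_v+r_u\leq CG$ by \eqref{plain}. So the term is at most $C\theta^{-1}\sqrt t\,G$, which is negligible.

Suppose that $v$ is intermediate. Then all its links are special, so $r_u\leq\min\{\sigma,P\}$, and the terms with two flipped links are negligible. If $u$ is the only flipped link, then $j\geq2$ or some opponent is flipped. This has probability at most $1-\beta_v+4dt\beta_v=\lambda_{vu}$, so these terms contribute at most $r_u$.

Next we take the terms with $v$ in state $1$. If $v$ lies on a special edge, then a term with three flipped friends is at most $C_tp_v^{3/2}\leq C_t\sqrt\sigma P$. This covers all terms with $j\geq2$. If $v$ lies on no special edge and has at least three links, then $\gamma=\sum_i\rho_i$, and a term with three flipped links is at most $\sqrt t\,\gamma$.

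So we may assume that $j=1$ and that at most two links are flipped. Using the weight $\beta_v$ of the event $j=1$, we may replace the factor of each flipped link $i$ by $\sqrt{\rho_i\beta_i}\leq\sqrt{p_v}$. A flipped hard friend $z$ has a factor of at most $\theta\min\{\sqrt{\rho_z},\rho_z/p_v\}$. Hence a term is negligible if it has two flipped hard friends, or one flipped hard friend and two flipped links.

A term with one flipped hard friend $z$ and one flipped link $i$ is at most $\theta\sqrt{\rho_z\rho_i}\prod_{k\neq i}\lambda_{kv}$. If some link $k\neq i$ is soft, then $\rho_i\lambda_{kv}^2\leq g_{kv}\leq G$. If not, then $\lambda_{kv}\leq C(1-\beta_k)$ for all $k\neq i$, and so
$$\rho_i\prod_{k\neq i}\lambda_{kv}^2\leq C\rho_i\,\PP(N_i=0)\leq C\gamma .$$
Either way the term is negligible.

In the remaining terms two links are flipped and no other quiet neighbour is. We have $2\sqrt{\rho_i\beta_i\rho_k\beta_k}\leq\rho_i\beta_k+\rho_k\beta_i$ and $\lambda_{lv}\leq1-\beta_l+\theta\beta_l$. So these terms sum to at most
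\begin{align*}
\frac12\sum_i\rho_i\sum_{k\neq i}\beta_k\prod_{l\neq i,k}(1-\beta_l+\theta\beta_l)
&=\frac12\sum_i\rho_i\,\EE\big(N_i\theta^{N_i-1}\big)\\
&\leq\frac12\sum_i\rho_i-\Big(\frac12-\theta\Big)\gamma .
\end{align*}

To obtain \eqref{aim} it remains to see that $\prod_i\sqrt{a_i}\leq1-\frac12\sum_i(\rho_i+q_i)$, up to a negligible error. Here $a_i=1-\rho_i-q_i$. For at most two links the inequality holds with no error. For more links the error is at most $C\sum_i(\rho_i^2+q_i^2)$. Now $q_i^2\leq2\sigma P$ if the link $i$ is special, and $q_i^2\leq4tG$ if it is not. Also $\rho_i^2\leq\sigma P$ if $v$ lies on a special edge, and $\rho_i^2\leq t\gamma$ if it does not.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{calm}]
As in Case 1 above, we take $\gamma_w=0$ at every heavy vertex $w$. Put $b(u,v)=h(u,v)-L'(u,v)$. Then \eqref{edgesum} gives $b(u,v)+b(v,u)\geq\kappa(uv)$. By Gibbs' inequality and Lemmas~\ref{special} and~\ref{mass},
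$$H(S_v)\leq\sum_{u\sim v}L(u,v)+Z-1\leq\sum_{u\sim v}L'(u,v)-\frac{\Gamma_v}4+C_t\sqrt\sigma\,\Gamma_v^* .$$
This gives \eqref{calm1} when $\sigma$ is small enough.

The four constants are now fixed, and we allow $C$ to depend on them. Let $e=uv$. Put $D=P_e$ if $e$ is special and $D=g_e$ otherwise. Then $D\leq C\Gamma_v^*$ and $|L'(u,v)-L(u,v)|\leq CD$. So for \eqref{calm2} it is enough to show that
\begin{equation}\label{last}
\kappa(e)\leq C\varphi(D)\quad\text{and}\quad L(u,v)\leq h(u,v)+C\varphi(D).
\end{equation}
We use Proposition~\ref{basic}, which in particular gives $h(u,v)\geq H(uv)-h(v,u)$.

If $e$ is plain or noisy, then $\Delta_e\leq D$. So $\kappa(e)\leq C\varphi(D)$ and $h(u,v)\geq H(u)-C\varphi(D)$. On a noisy edge $L(u,v)\leq H(u)$. On a plain edge $m_{uv}(1,1)\geq\theta\rho$, so $L(u,v)\leq H(u)+\rho\log(1/(\theta\rho))$, and $\rho\leq2D$. This proves \eqref{last} for these edges.

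If $e$ is rigid or a link, then $q_e\leq D$. So $\kappa(e)\leq C\varphi(D)$ and $h(u,v)\geq\frac12H(uv)-C\varphi(D)$. Also
$$L(u,v)-\tfrac12H(uv)=\Em\log\big(\sqrt{\mu_e}/m_{uv}\big).$$
The states in which $m_{uv}\neq\sqrt{\mu_e}$ have probability at most $D$, and in each of them $m_{uv}\geq\mu_e/C$. So the right-hand side is at most $C\varphi(D)$, and \eqref{last} holds again.
\end{proof}

\end{document}
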